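\documentclass[10pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Monochromatic infinite sets in Minkowski spaces:\\ exponential lower bounds and strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge4$, we construct a norm on $\R^n$ and an infinite set $\M$ such that every colouring of $\R^n$ with fewer than $2^{n-3}$ colours contains a monochromatic isometric copy of $\M$. The norm can be arbitrarily close to the maximum norm, for which $n+1$ colours always suffice. For strictly convex norms, we prove that $\exp(C\sqrt{\ln n})$ colours suffice to avoid any given infinite set, whereas no number of colours independent of the dimension does.
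\end{abstract}

\section{Introduction}

The Hadwiger--Nelson problem asks how many colours are needed for the plane if points at distance one must be coloured differently. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{E1,E2} replaced the pair of points by an arbitrary configuration, and so founded Euclidean Ramsey theory. This paper is about infinite configurations in general normed spaces.

Let $N$ be a norm on $\R^n$ and let $\M\subset\R^n$. An \emph{$N$-isometric copy} of $\M$ is its image under a map $\M\to\R^n$ that preserves all $N$-distances. We write $\chi(\R^n,N,\M)$ for the least number of colours in a colouring of $\R^n$ without a monochromatic $N$-isometric copy of $\M$. No regularity of the colouring is assumed. A norm is \emph{strictly convex} if its unit sphere contains no segment.

One way to avoid $\M$ is to avoid a single distance that occurs in it. A theorem of Kupavskii~\cite{Kup}, which sharpens one of F\"uredi and Kang~\cite{FK}, then gives
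\begin{equation}\label{trivial}
\chi(\R^n,N,\M)\le(4+o(1))^n .
\end{equation}
For infinite $\M$ this looks very wasteful. In the Euclidean norm, two colours always suffice~\cite[Theorem~19]{E2}. In the maximum norm, Frankl, Kupavskii and Sagdeev~\cite{FKS} proved that $n+1$ colours suffice and are sometimes necessary. They asked how large $\chi(\R^n,N,\M)$ can be for infinite $\M$ in other norms.

Frankl, Geh\'er, Sagdeev and T\'oth~\cite{FGST} took up this question in the plane. They showed that two colours suffice in the $\ell_p$-norms with $1<p<\infty$, but not in polygonal norms. In higher dimensions, they tentatively conjectured the upper bound $2$ for strictly convex norms and $n+1$ for polytopal ones. They also pointed out that \eqref{trivial} was the only general estimate available, even in the strictly convex case.

As far as we know, the literature contains no infinite set that needs more than $n+1$ colours. Our main result shows that the exponential growth in \eqref{trivial} is nevertheless the truth.

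\begin{Theorem}\label{th_exp}
For every $n\ge4$ and $0<\eta<1$, there exist a norm $N$ on $\R^n$ and an infinite $\M\subset\R^n$ such that
\[
\chi(\R^n,N,\M)\ge2^{n-3}
\]
and $(1-\eta)\|\x\|_\infty\le\|\x\|_N\le(1+\eta)\|\x\|_\infty$ for all $\x\in\R^n$.
\end{Theorem}

Thus the maximum of $\chi(\R^n,N,\M)$ over all norms and all infinite sets is $2^{\Theta(n)}$. The same construction shows that the conjecture on strictly convex norms remains false if $2$ is replaced by any other constant.

\begin{Theorem}\label{th_low}
For every positive integer $m$, there exist $n$, a strictly convex norm $N$ on $\R^n$ and an infinite $\M\subset\R^n$ such that $\chi(\R^n,N,\M)>m$.
\end{Theorem}

Strict convexity does, however, reduce the bound \eqref{trivial} from exponential to subpolynomial.

\begin{Theorem}\label{th_up}
There is an absolute constant $C$ such that for every $n\ge2$, every strictly convex norm $N$ on $\R^n$ and every infinite $\M\subset\R^n$, we have $\chi(\R^n,N,\M)\le\exp(C\sqrt{\ln n})$.
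\end{Theorem}

For the lower bounds, we find monochromatic sequences whose distances are approximately right, and then bend the unit sphere in three additional dimensions so that they become exactly right. The difficulty is that one norm must correct infinitely many errors, for all colourings at once. The approximate step builds on an observation used in~\cite{FKS,FGST}: if a monochromatic sequence cannot be extended, then its colour is missing from a region nearby. The bending is related to a construction of Nasz\'odi and Taschuk~\cite{NT}, who used a paraboloid to prescribe incidences between points and translates of a convex body.

The upper bound combines the spherical colourings of~\cite{E1}, Behrend's construction~\cite{Beh} and holonomic approximation~\cite{EM}. Its use of a second scale to cancel a linear term is close to the constructions of skew corner-free sets in~\cite{PZ,Bek}.

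\medskip
\noindent{\bf Paper outline.} Section~\ref{sec_main} contains the construction common to both lower bounds. Theorems~\ref{th_exp} and~\ref{th_low} are deduced from it in Sections~\ref{sec_exp} and~\ref{sec_low}. Section~\ref{sec_up}, which can be read independently, proves Theorem~\ref{th_up}. Open problems are collected in Section~\ref{sec_conc}.

\section{The main construction}\label{sec_main}

\subsection{Notation and preliminaries}

We write $[m]=\{1,\dots,m\}$. A \emph{pattern} in $\R^a$ consists of a finite set of \emph{letters} $U=\{0,\dots,|U|-1\}$, a vector $\x_u\in\R^a$ for each letter, a finite non-empty set $I$ of \emph{labels}, and, for each label $i$, a linear functional $f_i$ on $\R^a$ and a set of \emph{arcs} $u\to_iu'$ between letters. Every arc $u\to_iu'$ is required to satisfy
\begin{equation}\label{pattern}
u<u',\qquad f_i(\x_{u'}-\x_u)=1,\qquad |f_{i'}(\x_{u'}-\x_u)|<1\ \text{ for all } i'\ne i.
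\end{equation}
For $T\ge0$, a \emph{comb with label $i$} in $U^T$ consists of strings $w,z^1,\dots,z^T$ such that each $z^k$ agrees with $w$ in the first $k-1$ positions and $w_k\to_iz^k_k$. The later letters of $z^k$ are arbitrary. A pattern is \emph{$m$-Ramsey} if, for every $T$, every $m$-colouring of $U^T$ contains a monochromatic comb.

Throughout this section, we fix an $m$-Ramsey pattern and put
\[
V=\{f_i(\x_u-\x_{u'}): i\in I,\ u,u'\in U\},\qquad \gamma=2^{-m(|I|+1)|U|-1}.
\]
Note that $0\in V$ and $\gamma\le1/(2m|U|)$.

\begin{Lemma}\label{lem_random}
For every $\beta>0$, there exist disjoint sets $H,S$ of the same finite size $b\ge1$ and a function $\xi:(H\cup S)\times H\to V$ with the following property. For every $B\subset H$ with $|B|\ge\beta b$ and every $y\in V$, fewer than $\beta b$ elements $h\in H\cup S$ satisfy
\[
|\{h'\in B:\xi(h,h')=y\}|<\frac{|B|}{2|V|}.
\]
\end{Lemma}
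\begin{proof}
Choose the values of $\xi$ uniformly and independently. For fixed $B$, $y$ and $h$, the displayed event has probability at most $\exp(-\beta b/(8|V|))$ by Chernoff's inequality. These events are independent for different $h$. Hence the property fails with probability at most $|V|\,2^b\,4^b\exp(-\beta^2b^2/(8|V|))$, which is less than $1$ for large $b$.
\end{proof}

For $j=1,2,\dots$ in turn, put
\[
g_j=j\prod_{l<j}(b_l|U|),\qquad \beta_j=\gamma(2|V|)^{-j}/g_j,
\]
and apply Lemma~\ref{lem_random} with $\beta_j$ to obtain $H_j,S_j,b_j,\xi_j$. We identify $H_j\cup S_j$ with $\{0,\dots,2b_j-1\}$ and set $\xi_j(h,h')=0$ whenever $h'\in S_j$. Consider the compact space
\[
X=\prod_{j\ge1}\big((H_j\cup S_j)\times U\big).
\]
The $j$-th coordinate $(h_j(p),u_j(p))$ of $p\in X$ is called its \emph{digit at level $j$}.

Let $1\le k<l\le\infty$ and $i\in I$. We call $(p,q)\in X^2$ a \emph{$(k,l,i)$-pair} if the following hold.
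\begin{itemize}
\item[(A1)] The digits of $p$ and $q$ agree at all levels $j<k$, while $h_k(p)=h_k(q)$ and $u_k(q)\to_iu_k(p)$.
\item[(A2)] For every $j>k$,
\[
f_i(\x_{u_j(p)}-\x_{u_j(q)})=
\begin{cases}\xi_j(h_j(p),h_j(q))&\text{if } j\ne l,\\ \xi_j(h_j(p),h_j(q))-1&\text{if } j=l.\end{cases}
\]
\end{itemize}
All such pairs are called \emph{admissible}. An admissible pair determines its $k$, $i$ and $l$. Informally, the letters after level $k$ cause an error in the distance, and (A2) says that this error can be read off from the auxiliary symbols $h_j$.

\begin{Proposition}\label{prop_ramsey}
For every $m$-colouring of $X$, there exist a label $i$ and points $z^1,z^2,\dots\in X$ of the same colour such that $(z^k,z^l)$ is a $(k,l,i)$-pair for all $k<l$.
\end{Proposition}

The next statement puts the admissible pairs in convex position. We regard $\R^a$ as the subspace of $\R^{a+3}$ on which the last three coordinates vanish, and extend each $f_i$ by ignoring these coordinates.

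\begin{Proposition}\label{prop_convex}
Let $0<\delta_0<1/2$. There exist a map $\Phi:X\to\R^{a+3}$, positive numbers $d_{kl}$ for $1\le k<l\le\infty$, and a linear functional $F_\alpha$ on $\R^{a+3}$ for each admissible pair $\alpha$, with the following properties. For a $(k,l,i)$-pair $\alpha=(p,q)$, write $\vv_\alpha=(\Phi(p)-\Phi(q))/d_{kl}$.
\begin{itemize}
\item[(a)] We have $F_\alpha(\vv_\alpha)=1$, and $|F_\alpha(\vv_{\alpha'})|<1$ for every admissible $\alpha'\ne\alpha$.
\item[(b)] We have $|f_{i'}(\vv_\alpha)|<1$ for all $i'\in I$. The restriction of $F_\alpha$ to $\R^a$ is $\lambda f_i$ for some $0<\lambda<1$.
\item[(c)] All coordinates of $\vv_\alpha-(\x_{u_k(p)}-\x_{u_k(q)})$ and of $F_\alpha-f_i$ are $O(2^{-k}\delta_0)$, where the implied constant depends only on the pattern.
\item[(d)] For fixed $k$ and $i$, the vectors $\vv_\alpha$ form a compact set, and so do the functionals $F_\alpha$.
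\end{itemize}
\end{Proposition}

\begin{Corollary}\label{cor}
If a norm $N$ on $\R^{a+3}$ satisfies $\|\vv_\alpha\|_N=1$ for all admissible $\alpha$, then $\chi(\R^{a+3},N,\M)>m$ for some infinite $\M\subset\R^{a+3}$.
\end{Corollary}
\begin{proof}
Pull an $m$-colouring of $\R^{a+3}$ back to $X$ along $\Phi$. Proposition~\ref{prop_ramsey} gives a monochromatic sequence with $\|\Phi(z^k)-\Phi(z^l)\|_N=d_{kl}$ for all $k<l$. These distances are positive and do not depend on the colouring. So we may take for $\M$ the sequence obtained from a constant colouring.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_ramsey}}

Fix a colouring of $X$ with colours from $[m]$. A \emph{word} of length $t\ge0$ is an element of $\prod_{j\le t}(H_j\times U)$. We denote the length of a word $v$ by $|v|$, the empty word by $\varnothing$, and the extension of $v$ by a digit $(h,u)$ by $v(h,u)$.

\medskip\noindent\emph{Step 1: assigning colours to words.}
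Call a colour $c$ \emph{persistent} at $v$ if, for any sets $Z_j\subset S_j$ with $|Z_j|<b_j/m$, where $j>|v|$, some point $p$ of colour $c$ begins with $v$ and satisfies
\[
h_j(p)\in S_j\setminus Z_j\quad\text{and}\quad u_j(p)=0\qquad\text{for all } j>|v|.
\]
Every word has a persistent colour. Otherwise, take sets $Z_j$ witnessing the failure for each of the $m$ colours. Together they do not cover any $S_j$, so some point would have no colour.

For $|v|\le t$, we define $P^t(v)\subset[m]$ by downward recursion. If $|v|=t$, it is the set of persistent colours. If $|v|=j-1<t$, then $c\in P^t(v)$ means that, for some letter $u$, at least $\gamma b_j$ elements $h\in H_j$ satisfy $c\in P^t(v(h,u))$. All these sets are non-empty, since $\gamma\le1/m$. Since $m|U|\gamma\le1/2$, for $|v|=j-1<t$ at least half of the elements $h\in H_j$ satisfy $P^t(v(h,u))\subset P^t(v)$ for all $u$.

There are finitely many words of each length. A diagonal argument therefore gives integers $t_1<t_2<\dots$ with $t_k>k$, and non-empty sets $P(v)$, such that $P^{t_k}(v)=P(v)$ whenever $|v|\le k$. For each word $v$ of length $j-1$, at least half of the elements $h\in H_j$ satisfy
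\begin{equation}\label{monotone}
P(v(h,u))\subset P(v)\quad\text{for all } u\in U.
\end{equation}

\medskip\noindent\emph{Step 2: choosing the colour and the label.}
For $|v|\le T$, define $W^T(v)\subset[m]\times I$ as follows. If $|v|=T$, then $W^T(v)=[m]\times I$. If $|v|=j-1<T$, then $(c,i)\in W^T(v)$ means that, for some arc $u\to_iu'$, at least $\gamma b_j$ elements $h\in H_j$ satisfy
\begin{equation}\label{win}
(c,i)\in W^T(v(h,u))\quad\text{and}\quad c\in P(v(h,u')).
\end{equation}

We claim that $W^T(\varnothing)$ is non-empty. For $|v|=j-1<T$, associate with each $h\in H_j$ the list
\[
\big(P(v(h,u)),\,W^T(v(h,u))\big)_{u\in U}.
\]
There are at most $1/(2\gamma)$ possible lists. Hence we can choose an element $h(v)$ which satisfies \eqref{monotone} and whose list is shared by at least $\gamma b_j$ elements of $H_j$. Map strings of at most $T$ letters to words by $\iota(\varnothing)=\varnothing$ and $\iota(su)=v(h(v),u)$, where $v=\iota(s)$. Colour each $s\in U^T$ by an element of $P(\iota(s))$.

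As the pattern is $m$-Ramsey, there is a comb $w,z^1,\dots,z^T$ of some colour $c$ and with some label $i$. By \eqref{monotone}, we have $c\in P(\iota(w_1\dots w_{k-1}z^k_k))$ for all $k\in[T]$. Suppose that $(c,i)\in W^T(\iota(w_1\dots w_k))$, which is true for $k=T$, and let $v=\iota(w_1\dots w_{k-1})$. Then \eqref{win} holds for $h(v)$ and the arc $w_k\to_iz^k_k$, and hence for every $h$ with the same list. Thus $(c,i)\in W^T(v)$. The claim follows by downward induction on $k$.

The sets $W^T(v)$ decrease as $T$ grows, so they stabilise at some $W(v)$. The limit sets obey the same recursion, and $W(\varnothing)$ is non-empty. Fix $(c,i)\in W(\varnothing)$.

\medskip\noindent\emph{Step 3: targets.}
A \emph{target at level $j$} is a pair $(B,u)$ with $B\subset H_j$ and $u\in U$. For each word $v$ of length $j-1$, we fix the following targets, all with $|B|\ge\gamma b_j$.
\begin{itemize}
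\item If $(c,i)\in W(v)$, we fix an arc $u\to_iu'$ and a \emph{main target} $(B,u)$ such that $(c,i)\in W(v(h,u))$ and $c\in P(v(h,u'))$ for all $h\in B$.
\item For each $k$ with $k<j\le t_k$ and $c\in P^{t_k}(v)$, we fix a \emph{$k$-target} $(B,u)$ such that $c\in P^{t_k}(v(h,u))$ for all $h\in B$.
\end{itemize}
There are at most $g_j$ targets at level $j$. To \emph{trim} them by a level-$j$ digit $(h,u^*)$ is to replace, in each target $(B,u)$, the set $B$ by
\[
\{h'\in B:\xi_j(h,h')=f_i(\x_{u^*}-\x_u)\}.
\]
Call the digit \emph{typical} if each target keeps at least a $1/(2|V|)$ fraction of its current elements. We shall trim the targets at level $j$ at most $j-1$ times, always by typical digits. So they always have more than $\gamma(2|V|)^{-j}b_j=g_j\beta_jb_j$ elements. By Lemma~\ref{lem_random}, at any moment and for any $u^*$, the number of $h$ for which $(h,u^*)$ is not typical is less than $g_j\beta_jb_j$. This is less than the size of every target at level $j$, and also less than $b_j/m$.

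\medskip\noindent\emph{Step 4: choosing the points.}
At the beginning of round $k$, we have the points $z^1,\dots,z^{k-1}$ and a word $w$ of length $k-1$ with $(c,i)\in W(w)$. Pick $h$ from what remains of the main target of $w$, and let $u\to_iu'$ be the associated arc. The point $z^k$ begins with the word $w(h,u')$, for which $c\in P(w(h,u'))=P^{t_k}(w(h,u'))$.

For $j=k+1,\dots,t_k$, let $v$ be the part of $z^k$ constructed so far, and let $(B,u^*)$ be its current $k$-target. Append a typical digit $(h^*,u^*)$ with $h^*\in B$. This preserves the condition $c\in P^{t_k}(v)$, so we reach a word of length $t_k$ at which $c$ is persistent. We can therefore complete it to a point $z^k$ of colour $c$ whose digits at all levels $j>t_k$ are typical and lie in $S_j\times\{0\}$. To finish the round, we trim the targets at every level $j>k$ by the level-$j$ digit of $z^k$, and replace $w$ by $w(h,u)$.

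Let $k<l$. Condition (A1) for $(z^k,z^l)$ holds by construction. For $k<j\le t_l$, the symbol $h_j(z^l)$ was taken from a target $(B,u)$ that had already been trimmed by $z^k$. Hence
\[
\xi_j(h_j(z^k),h_j(z^l))=f_i(\x_{u_j(z^k)}-\x_u).
\]
Here $u=u_j(z^l)$ if $j\ne l$, and $u\to_iu_j(z^l)$ if $j=l$. In view of \eqref{pattern}, this gives (A2) at these levels. For $j>t_l$, both digits lie in $S_j\times\{0\}$, and both sides of (A2) vanish. \qed

\subsection{Proof of Proposition~\ref{prop_convex}}

Let $R\ge|U|$ be an upper bound for $|y|$, $y\in V$, and for all $\|\x_u-\x_{u'}\|_\infty$. Choose $0<\kappa<1$ such that the absolute values in \eqref{pattern} are at most $1-\kappa$. We pick positive numbers
\[
\delta_0>s_1>r_1>\eps_1>\mu_1>\delta_1>s_2>r_2>\eps_2>\mu_2>\delta_2>\dots,
\]
each at most a fifth of its predecessor. Put $r_\infty=0$, $\lambda_k=1-\delta_k$ and $\rho_k=R\sum_{j\ge k}r_j$, and define
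\begin{gather*}
\y(p)=\sum_jr_j\x_{u_j(p)},\qquad \theta(p)=\sum_j\big(s_jh_j(p)+\eps_ju_j(p)\big),\\
\Phi(p)=\big(\y(p),\theta(p),\theta(p)^2,\theta(p)^3\big),\qquad d_{kl}=\lambda_k(r_k-r_l)+\mu_k.
\end{gather*}
We let the sequence decrease so quickly that, for all $k\ge1$,
\begin{equation}\label{scales}
R\eps_k\le\frac{\kappa\delta_{k-1}r_k}{8},\qquad \mu_k\le\frac{\delta_{k-1}\eps_k^3}{100},\qquad \rho_{k+1}\le\frac{\delta_ks_{k+1}^3}{2^{11}}.
\end{equation}
We also require that $\theta$ takes values in $[0,1]$, and that each of the weights $s_1,\eps_1,s_2,\eps_2,\dots$ in its series is at least twice the largest possible sum of all subsequent terms. These requirements can be met, because each of them bounds later numbers in terms of earlier ones.

It follows that $\theta$ is injective, and that
\begin{equation}\label{separation}
h_j(p)\ne h_j(p')\quad\Longrightarrow\quad|\theta(p)-\theta(p')|\ge s_j/2.
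\end{equation}
For $l>k$, we shall repeatedly use the inequalities
\begin{equation}\label{chain}
r_l\le\rho_{k+1}\le\delta_k\le\mu_k/5,\qquad \mu_k\le R\eps_k\le\kappa r_k/16,\qquad d_{kl}\ge r_k-r_l+4\delta_k.
\end{equation}

Let $\alpha=(p,q)$ be a $(k,l,i)$-pair. By (A1) and (A2),
\begin{equation}\label{error}
f_i(\y(p)-\y(q))=r_k-r_l+E_\alpha,\qquad\text{where}\quad E_\alpha=\sum_{j>k}r_j\,\xi_j(h_j(p),h_j(q)).
\end{equation}
We have $|E_\alpha|\le\rho_{k+1}$. The number $L=\theta(p)-\theta(q)$ satisfies $\eps_k/2\le L\le R\eps_k$. Put
\[
J_\alpha=[\theta(q),\theta(p)],\qquad \omega=6(\mu_k-\lambda_kE_\alpha)/L^3 .
\]
Then $\mu_k\le\omega\le60\mu_k/\eps_k^3\le\delta_{k-1}$. Define
\[
F_\alpha(\y,t_1,t_2,t_3)=\lambda_kf_i(\y)+\omega\Big(-\theta(p)\theta(q)\,t_1+\frac{\theta(p)+\theta(q)}2\,t_2-\frac{t_3}3\Big).
\]

Now let $\alpha'=(p',q')$ be a $(k',l',i')$-pair, and set $A=F_\alpha(\Phi(p')-\Phi(q'))$. Then
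\[
A=\lambda_kf_i(\y(p')-\y(q'))+\omega G(\alpha'),\qquad\text{where}\quad G(\alpha')=\int_{J_{\alpha'}}(\theta(p)-t)(t-\theta(q))\,dt.
\]
Since $G(\alpha)=L^3/6$, we get $F_\alpha(\vv_\alpha)=1$. In general, $|\omega G(\alpha')|\le R\eps_{k'}$. The integrand is non-negative on $J_\alpha$ and negative elsewhere. So if $\tau$ denotes the measure of the symmetric difference $J_\alpha\triangle J_{\alpha'}$, then
\begin{equation}\label{gap}
G(\alpha)-G(\alpha')=\int_{J_\alpha\triangle J_{\alpha'}}|\theta(p)-t|\,|t-\theta(q)|\,dt\ge\frac{\tau^3}{128}.
\end{equation}
Indeed, at least half of the domain of integration is at distance at least $\tau/8$ from both ends of $J_\alpha$.

To prove (a), assume that $\alpha'\ne\alpha$. We need to show that $|A|<d_{k'l'}$. If $i'\ne i$, then \eqref{chain} gives
\begin{equation}\label{otherlabel}
|A|\le(1-\kappa)r_{k'}+\rho_{k'+1}+R\eps_{k'}<r_{k'}-\rho_{k'+1}\le d_{k'l'}.
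\end{equation}
So let $i'=i$. By \eqref{error}, we have $A=\lambda_k(r_{k'}-r_{l'}+E_{\alpha'})+\omega G(\alpha')$, which is positive by \eqref{chain}. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $k'<k$.} Here $\omega G(\alpha')\le\omega G(\alpha)\le2\mu_k\le2\delta_{k'}$. Thus $A\le r_{k'}-r_{l'}+3\delta_{k'}<d_{k'l'}$.

\smallskip\noindent\emph{Case 2: $k'>k$.} By \eqref{scales} and \eqref{chain},
\[
d_{k'l'}-A\ge(\delta_k-\delta_{k'})(r_{k'}-r_{l'})+\mu_{k'}-\rho_{k'+1}-R\eps_{k'}\ge\frac{\delta_{k'-1}r_{k'}}4-R\eps_{k'}>0.
\]

\smallskip\noindent\emph{Case 3: $k'=k$.} Using $\mu_k=\lambda_kE_\alpha+\omega G(\alpha)$ and \eqref{gap}, we obtain
\[
d_{kl'}-A=\omega\big(G(\alpha)-G(\alpha')\big)+\lambda_k(E_\alpha-E_{\alpha'})\ge\frac{\mu_k\tau^3}{128}-|E_\alpha-E_{\alpha'}|.
\]
As $\theta$ is injective, $\tau>0$, and we are done if $E_\alpha=E_{\alpha'}$. Otherwise, there is a least $j>k$ with $(h_j(p),h_j(q))\ne(h_j(p'),h_j(q'))$, and $|E_\alpha-E_{\alpha'}|\le2\rho_j$. By \eqref{separation}, either the left ends or the right ends of $J_\alpha$ and $J_{\alpha'}$ are at least $s_j/2$ apart. Both intervals have length at least $\eps_k/2\ge s_j/2$, so $\tau\ge s_j/2$. Now \eqref{scales} gives $\mu_k\tau^3/128\ge\mu_ks_j^3/2^{10}>2\rho_j$. This completes the proof of (a).

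\smallskip
In (b), the bound for $i'=i$ follows from \eqref{error} and \eqref{chain}, and for $i'\ne i$ it follows as in \eqref{otherlabel}. The restriction of $F_\alpha$ to $\R^a$ is $\lambda_kf_i$.

For (c), note that both $|d_{kl}-r_k|$ and $\|\Phi(p)-\Phi(q)-r_k(\x_{u_k(p)}-\x_{u_k(q)})\|_\infty$ are at most $3R\eps_k\le\delta_{k-1}r_k$. Moreover, $\omega$ and $1-\lambda_k$ are at most $\delta_{k-1}\le2^{1-k}\delta_0$.

Finally, fix $k$ and $i$. The triples $(p,q,l)$ satisfying (A1) and (A2) form a closed subset of the compact space $X^2\times\{k+1,\dots,\infty\}$. Both $\vv_\alpha$ and $F_\alpha$ depend continuously on the triple, which proves (d). \qed

\section{Arbitrary norms -- Proof of Theorem~\ref{th_exp}}\label{sec_exp}

\subsection{Notation and preliminaries}

Let $a=n-3$, and let $Q$ be a large integer. Our letters are the vectors $u=(u^0,u^1,\dots,u^a)\in\{0,\dots,Q^2-1\}^{a+1}$, numbered in lexicographic order. Put $\x_u=(u^1,\dots,u^a)/Q$ and $I=[a]$, and let $f_i$ be the $i$-th coordinate. We draw an arc $u\to_iv$ if
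\[
v^0>u^0,\qquad v^i-u^i=Q,\qquad |v^j-u^j|<Q\ \text{ for all } j\in[a]\setminus\{i\}.
\]
This defines a pattern. The exponential bound comes from the following packing estimate.

\begin{Lemma}\label{lem_pack}
Let $Q$ be sufficiently large in terms of $a$. Let $A\subset U$, and let a set $J(u)\subset[a]$ be given for each $u\in A$. If there is no arc $u\to_iv$ with $u,v\in A$ and $i\in J(u)$, then
\[
\sum_{u\in A}2^{|J(u)|}\le(1+2^{-a})|U|.
\]
\end{Lemma}
\begin{proof}
All points considered below lie in a box with $(Q^2+2Q)^{a+1}=(1+o(1))|U|$ integer points, as $Q\to\infty$. For $\sigma\in\{0,\pm1\}^a$, call $u\in A$ \emph{$\sigma$-exposed} if $u+t(1,\sigma)\notin A$ for $t=1,\dots,Q-1$. For fixed $\sigma$, the $Q$-element sets $\{u+t(1,\sigma):0\le t<Q\}$ of $\sigma$-exposed points are disjoint. Hence the points that are exposed for some $\sigma$ contribute $o(|U|)$ to the sum.

With every other $u\in A$, associate the $2^{|J(u)|}$ points $u+Q(0,\mathbf 1_S)$, where $S\subset J(u)$. It suffices to show that all these points are distinct. Suppose that $u+Q(0,\mathbf 1_S)=u'+Q(0,\mathbf 1_{S'})$ with $u\ne u'$. By symmetry, we may assume that there is some $i\in S\setminus S'$. Obtain $\sigma$ from $\mathbf 1_{S'}-\mathbf 1_S$ by replacing its $i$-th coordinate with $0$. As $u'$ is not $\sigma$-exposed, we have $v=u'+t(1,\sigma)\in A$ for some $0<t<Q$. Then $v^0-u^0=t$ and $v^i-u^i=Q$, while the other coordinates of $v-u$ are $0$ or $\pm(Q-t)$. So $u\to_iv$ and $i\in J(u)$, a contradiction.
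\end{proof}

\subsection{Proof of Theorem~\ref{th_exp}}

Fix $Q$ as in Lemma~\ref{lem_pack}. Given a colouring of $U^T$, let $W_c$ be the set of labels of combs of colour $c$. We prove by induction on $T$ that
\begin{equation}\label{potential}
\sum_c2^{|W_c|}\ge2^a,
\end{equation}
where $c$ runs over the colours that are used. For $T=0$, one colour is used, and $W_c=[a]$.

Let $T\ge1$. The strings that begin with a letter $u$ induce a colouring of $U^{T-1}$. Denote its label sets by $W_c(u)$, and let $A_c$ be the set of letters $u$ for which it uses $c$. If $u,v\in A_c$, $u\to_iv$ and $i\in W_c(u)$, then $i\in W_c$: we add to the comb any string of colour $c$ that begins with $v$. Thus Lemma~\ref{lem_pack} applies to $A_c$ with $J(u)=W_c(u)\setminus W_c$. Together with the induction hypothesis, it gives
\[
2^a|U|\le\sum_c\sum_{u\in A_c}2^{|W_c(u)|}\le(1+2^{-a})|U|\sum_c2^{|W_c|}.
\]
So the integer $\sum_c2^{|W_c|}$ is at least $4^a/(2^a+1)>2^a-1$, which proves \eqref{potential}.

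If fewer than $2^a$ colours are used, then \eqref{potential} shows that some $W_c$ is non-empty. Hence the pattern is $(2^a-1)$-Ramsey. Apply Proposition~\ref{prop_convex} to it. By (c), if $\delta_0$ is small enough, then $(1-\eta)\|\vv_\alpha\|_\infty\le1$ and $|F_\alpha(\x)|\le(1+\eta)\|\x\|_\infty$ for all $\alpha$ and $\x$. The norm
\[
\|\x\|_N=\max\Big\{(1-\eta)\|\x\|_\infty,\ \sup_\alpha|F_\alpha(\x)|\Big\}
\]
therefore satisfies the required inequalities, and $\|\vv_\alpha\|_N=1$ for all $\alpha$ by (a). Corollary~\ref{cor} completes the proof. \qed

\section{Strictly convex norms, lower bound -- Proof of Theorem~\ref{th_low}}\label{sec_low}

\subsection{Notation and preliminaries}

We now need a pattern in which all arcs with the same label are translates of each other. Let $U=\{0,1,2\}^a$, numbered in lexicographic order, and let $\x_u=u$. The labels are the non-zero vectors $\e\in\{0,1\}^a$, and the arcs are all the pairs $u\to_\e u+\e$ in $U$. Condition \eqref{pattern} holds for
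\[
f_\e(\x)=\frac1{\|\e\|_1}\sum_{j:\,e_j=1}x_j-\frac1{2a}\sum_{j:\,e_j=0}x_j .
\]

A \emph{$d$-cube} is the set of all non-empty sums of $d$ labels with pairwise disjoint supports. We use the finite unions theorem, see~\cite[Section~3.4]{GRS}. It states that for all $d$ and $r$, there is a number $D(d,r)$ such that every $r$-colouring of a $D(d,r)$-cube contains a monochromatic $d$-cube. Put $\nu_1=1$ and $\nu_m=D(\nu_{m-1}+1,2^m)$.

\begin{Lemma}\label{lem_cube}
For every $m$-colouring of $U^T$ and every $\nu_m$-cube $K\subset I$, there is a monochromatic comb with label in $K$. In particular, the pattern is $m$-Ramsey for $a=\nu_m$.
\end{Lemma}
\begin{proof}
We use induction on $T$, for all $m$ simultaneously. The case $T=0$ is trivial. For $T\ge1$, let $P(u)\subset[m]$ be the set of colours of the strings that begin with $u$. These strings induce a colouring of $U^{T-1}$. It suffices to find a letter $u$ and a monochromatic comb in its induced colouring whose label $\e\in K$ satisfies $P(u+\e)\supset P(u)$.

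If $P(u)=[m]$ for all $u\in\{0,1\}^a$, we apply the induction hypothesis at $u=0$. Otherwise, $m\ge2$, and we fix $u\in\{0,1\}^a$ with $P(u)\ne[m]$. Write $d=\nu_{m-1}$. There is a $(d+1)$-cube in $K$, generated by some $\e^0,\dots,\e^d$, on which $\e\mapsto P(u+\e)$ takes a constant value $P'$. Let $K'$ be the cube generated by $\e^1,\dots,\e^d$.

If $P'=[m]$, we apply the induction hypothesis at $u$, with $m-1$ colours and the cube $K'$. If $P'\ne[m]$, we apply it in the same way at $u+\e^0$, and note that $P(u+\e^0+\e)=P'=P(u+\e^0)$ for all $\e\in K'$.
\end{proof}

\begin{Lemma}\label{lem_strict}
Let $C\subset\R^n$ be a non-empty compact set and $\mathcal F$ a compact set of linear functionals, both symmetric about the origin. Suppose that $\max_{F\in\mathcal F}F(\vv)=1$ for every $\vv\in C$, and that no $F\in\mathcal F$ equals $1$ at two distinct points of $C$. Then $C$ lies on the unit sphere of a strictly convex norm.
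\end{Lemma}
\begin{proof}
Choose $\eta>0$ such that $\eta\|\vv\|_\infty<1$ on $C$, and define the norm $N_0(\x)=\max\{\eta\|\x\|_\infty,\max_{F\in\mathcal F}F(\x)\}$. It equals $1$ on $C$. It is less than $1$ at every convex combination of points of $C$ that gives positive weight to two distinct points.

Let $\mathcal G$ be the open set of linear functionals $g$ with $\max_C|g|<1$. For $g\in\mathcal G$, the norm $N_g=\max\{N_0,|g|\}$ equals $1$ on $C$. Take a dense sequence $g_1,g_2,\dots$ in $\mathcal G$ and put $N=\sum_jw_jN_{g_j}$, where the positive weights $w_j$ have sum $1$ and decrease quickly enough for the series to converge. Then $N$ is a norm that equals $1$ on $C$.

Suppose that $N$ is not strictly convex. Then $N(\x+\y)=N(\x)+N(\y)$ for some linearly independent $\x,\y$. The same equality holds for each $N_{g_j}$, and by continuity for all $N_g$ with $g\in\mathcal G$, including $N_0$. So all these norms are linear on the cone spanned by $\x$ and $\y$. Rescale $\x$ and $\y$ so that $N_0=1$ on the segment between them.

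By the first paragraph, this segment contains at most one point of the convex hull of $C$. Pick an inner point $\z$ of the segment outside this hull. By separation, there is a functional $g$ with $\max_C|g|<g(\z)$. After perturbing and scaling it, we may assume that $g(\x)\ne g(\y)$ and $g(\z)=1$. Then $g\in\mathcal G$ and $N_g(\z)=1$, while $N_g$ is at least $1$ at both ends of the segment and exceeds $1$ at one of them. This contradicts linearity.
\end{proof}

\subsection{Proof of Theorem~\ref{th_low}}

Let $a=\nu_m$ and $n=a+3$. By Lemma~\ref{lem_cube}, we can apply Proposition~\ref{prop_convex}, say with $\delta_0=1/4$. Put
\[
C=\{\pm\vv_\alpha\}\cup\{\pm\e:\e\in I\},\qquad \mathcal F=\{\pm F_\alpha\}\cup\{\pm f_\e:\e\in I\},
\]
where $\alpha$ runs over the admissible pairs. By (c), for $(k,l,\e)$-pairs we have $\vv_\alpha\to\e$ and $F_\alpha\to f_\e$ uniformly as $k\to\infty$. Together with (d), this shows that $C$ and $\mathcal F$ are compact. The other hypotheses of Lemma~\ref{lem_strict} follow from (a), (b) and \eqref{pattern}. We obtain a strictly convex norm to which Corollary~\ref{cor} applies. \qed

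\section{Strictly convex norms, upper bound -- Proof of Theorem~\ref{th_up}}\label{sec_up}

\subsection{Notation and preliminaries}

In this section, $N$ is strictly convex and $|\cdot|$ is the Euclidean norm. If $\M$ is unbounded, then two colours suffice in any norm by~\cite[Proposition~1]{FGST}, so we assume that $\M$ is bounded. Let $K\ge2$ be such that, after a linear change of coordinates,
\[
\|\x\|_N\le|\x|\le\sqrt K\,\|\x\|_N\quad\text{for all }\x\in\R^n.
\]
By John's theorem~\cite{John}, one can always take $K=n$. We shall use $\exp(O(\sqrt{\ln K}))$ colours.

First, we find six points of $\M$ whose copies are all nearly collinear.

\begin{Lemma}\label{lem_line}
For every $0<\delta<1$, there are distinct $\x^0,\dots,\x^5\in\M$ with the following properties. The numbers $\rho_k=\|\x^k-\x^0\|_N$ satisfy $\rho_{k+1}\le\delta\rho_k$ for $k\in[4]$. For every $N$-isometric copy $\z^0,\dots,\z^5$ of these points, the vectors $\e^k=(\z^k-\z^0)/\rho_k$ satisfy $|\e^k-\e^1|\le\delta$ for $k\in[5]$.
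\end{Lemma}
\begin{proof}
By compactness and strict convexity, there is $\eps>0$ such that any $N$-unit vectors $\e,\e'$ with $\|\e+\e'\|_N\ge2-\eps$ satisfy $|\e-\e'|\le\delta$. Take an accumulation point $\y$ of $\M$, and a sequence in $\M\setminus\{\y\}$ that tends to $\y$ and whose directions from $\y$ converge. Choose $\x^1,\dots,\x^5$ and then $\x^0$, each sufficiently far along this sequence. Then $\rho_{k+1}\le\delta\rho_k$, and the vectors $(\x^k-\x^0)/\rho_k$ are within $N$-distance $\eps$ of each other. Hence $\|\x^1-\x^k\|_N\le\rho_1-\rho_k+\eps\rho_k$.

Given a copy, let $f$ be a functional of dual norm $1$ with $f(\e^1)=1$. Then $\rho_1-\rho_kf(\e^k)\le\|\z^1-\z^k\|_N$, which gives $f(\e^k)\ge1-\eps$. Therefore $\|\e^1+\e^k\|_N\ge2-\eps$.
\end{proof}

We would like to colour by the function $|\x|^2$, but its gradient is unbounded and would magnify the errors in Lemma~\ref{lem_line}. The next lemma provides a substitute.

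\begin{Lemma}\label{lem_hess}
For every $\sigma>0$, there are smooth functions $\varphi_1,\varphi_2:\R^n\to\R$ with bounded first and second derivatives such that, on each closed Euclidean ball of radius $\sqrt K$, the Hessian of at least one of them stays within $\sigma$ of $2\,\mathrm{Id}$ in operator norm.
\end{Lemma}
\begin{proof}
We use the holonomic approximation theorem of Eliashberg and Mishachev~\cite[Theorem~1.2.1]{EM} on the torus $\T^n=\R^n/\Z^n$. For real-valued functions and jets of order two, it reads as follows. Let $A$ be a subcomplex of positive codimension in a smooth triangulation of $\T^n$, let $F$ be a section of the jet bundle $J^2(\T^n,\R)$, and let $\sigma>0$. Then there are a diffeomorphism $h$ of $\T^n$ and a smooth function on a neighbourhood of $h(A)$ whose $2$-jet is everywhere within $\sigma$ of $F$.

Let $A$ be the image of the boundary of $[0,1]^n$, and let $F$ prescribe value $0$, gradient $0$ and Hessian $2\,\mathrm{Id}$. We obtain a function with Hessian within $\sigma$ of $2\,\mathrm{Id}$ on an open set $\Omega_1\supset h(A)$. The set $\Omega_2=\T^n\setminus h(A)$ is diffeomorphic to an open cube, so it lifts to $\R^n$. Composing the lift with $|\x|^2$ gives a function on $\Omega_2$ with Hessian $2\,\mathrm{Id}$.

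Choose compact subsets of $\Omega_1$ and $\Omega_2$ whose interiors cover $\T^n$. Using cut-off functions, we get two smooth functions on $\T^n$ that agree with ours near the respective compact sets. By the Lebesgue number lemma, their periodic lifts to $\R^n$ have the required property for balls of some positive radius. Finally, replace each lift $\varphi(\x)$ by $R^2\varphi(\x/R)$ with $R$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{th_up}}

Put $D=\lceil\sqrt{\ln K}\,\rceil$, $B=K^{1/D}$, $\tau=1/(1000B^2)$ and $\boldsymbol\theta=\frac14(B^{-1},\dots,B^{-D})$. For every real $q\in[1,K]$, some coordinate of $q\boldsymbol\theta$ lies in $[1/(4B),1/4]$.

Apply Lemma~\ref{lem_hess} with a small $\sigma$, and then Lemma~\ref{lem_line} with a small $\delta$. Below, $\approx$ and $\lesssim$ denote equality and inequality up to an additive error that can be made arbitrarily small, uniformly over all copies, by choosing first $\sigma$ and then $\delta$.

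For each of the four choices of $\varphi,\varphi'\in\{\varphi_1,\varphi_2\}$, define
\[
\psi_k(\x)=\frac{\rho_1}{\rho_k}\,\varphi\Big(\frac{\x}{\rho_1}\Big)\ \text{ for } k=1,2,3,\qquad
\psi_k(\x)=\frac{\rho_4}{\rho_k}\,\varphi'\Big(\frac{\x}{\rho_4}\Big)\ \text{ for } k=4,5.
\]
Let $\y_k(\x)\in[0,1)^D$ be the coordinatewise fractional part of $\psi_k(\x)\boldsymbol\theta$. The colour of $\x$ records, for all four choices, the integer vectors $\lfloor5\y_k(\x)\rfloor$ and the integers $\lfloor\langle\y_j(\x),\y_k(\x)\rangle/\tau\rfloor$, where $1\le j\le k\le5$. The number of colours is at most
\[
\big(5^{5D}\lceil D/\tau\rceil^{15}\big)^4=\exp\big(O(D+\ln B)\big)=\exp\big(O(\sqrt{\ln K})\big).
\]

Suppose that $\z^0,\dots,\z^5$ is a monochromatic copy of the points from Lemma~\ref{lem_line}. Choose $\varphi$ and $\varphi'$ as provided by Lemma~\ref{lem_hess} for the balls centred at $\z^0/\rho_1$ and $\z^0/\rho_4$, respectively. Write
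\[
q=|\e^1|^2\in[1,K],\qquad A=\langle\nabla\varphi(\z^0/\rho_1),\e^1\rangle,\qquad A'=\langle\nabla\varphi'(\z^0/\rho_4),\e^1\rangle,
\]
and $t_k=\psi_k(\z^k)-\psi_k(\z^0)$. The bounds on the derivatives of $\varphi$ and $\varphi'$ do not depend on $\delta$. So Taylor's formula and Lemma~\ref{lem_line} give
\begin{equation}\label{taylor}
t_1\approx A+q,\qquad t_2\approx t_3\approx A,\qquad t_4\approx A'+q,\qquad t_5\approx A'.
\end{equation}
The Lipschitz constant of $\psi_j$ is at most $1/\rho_j$ times a number independent of $\delta$. Hence we also have $\psi_j(\z^k)\approx\psi_j(\z^0)$ for $j<k$.

Let $Y_k=\y_k(\z^0)$ and $\Delta_k=\y_k(\z^k)-Y_k$, so that $\Delta_k\equiv t_k\boldsymbol\theta\pmod{\Z^D}$. As the copy is monochromatic, all coordinates of the vectors $\y_j(\z^k)-Y_j$ are less than $1/5$ in absolute value. If a signed sum of at most four such vectors is close to $\Z^D$, then it must be close to $0$. Therefore
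\begin{equation}\label{lift}
\Delta_2\approx\Delta_3,\qquad \Delta_1\approx\Delta_3+\Delta_4-\Delta_5,\qquad \y_j(\z^k)\approx Y_j\ \text{ for } j<k.
\end{equation}
Comparing the inner products recorded at $\z^k$ and at $\z^0$, we find that
\[
\big|2\langle Y_k,\Delta_k\rangle+|\Delta_k|^2\big|\le\tau\ \text{ for all } k,\qquad |\langle Y_j,\Delta_k\rangle|\lesssim\tau\ \text{ for } j<k.
\]
The second estimate and \eqref{lift} yield $|\langle Y_2,\Delta_2\rangle|\lesssim\tau$ and $|\langle Y_1,\Delta_1\rangle|\lesssim3\tau$. The first then yields $|\Delta_2|^2\lesssim3\tau$ and $|\Delta_1|^2\lesssim7\tau$. So, once the errors are small enough,
\[
|\Delta_1-\Delta_2|<5\sqrt\tau<\frac1{6B}.
\]
On the other hand, $\Delta_1-\Delta_2$ is congruent modulo $\Z^D$ to $(t_1-t_2)\boldsymbol\theta$, and $(t_1-t_2)\boldsymbol\theta\approx q\boldsymbol\theta$ by \eqref{taylor}. Some coordinate of $q\boldsymbol\theta$ is at distance at least $1/(4B)$ from $\Z$, a contradiction. \qed

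\section{Concluding remarks, open problems}\label{sec_conc}

\noindent\textbf{Arbitrary norms.}
By Theorem~\ref{th_exp} and \eqref{trivial}, the largest value of $\chi(\R^n,N,\M)$ for infinite $\M$ lies between $2^{n-3}$ and $(4+o(1))^n$. Is it $(2+o(1))^n$? The norms that need exponentially many colours are exceptional: Alon, Buci\'c and Davies~\cite{ABD} proved that for a Baire-typical norm, $2n$ colours suffice to avoid even a single distance. Our norms are defined by infinitely many functionals, so Theorem~\ref{th_exp} makes no claim about polytopal norms.

\medskip
\noindent\textbf{Strictly convex norms.}
The lower bound given by the proof of Theorem~\ref{th_low} grows extremely slowly with $n$, because the finite unions theorem is iterated. What is the true order of growth? The proof of Theorem~\ref{th_up} uses $\exp(O(\sqrt{\ln 2d}))$ colours, where $d$ is the Banach--Mazur distance from $N$ to the Euclidean norm. In particular, a bounded number of colours suffices for strictly convex norms with bounded $d$, in all dimensions.

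\medskip
\noindent\textbf{A single infinite set.}
The set $\M$ in Theorem~\ref{th_exp} depends on $n$. Is there one infinite metric space $\M$, together with norms $N_n$ on $\R^n$, for which $\chi(\R^n,N_n,\M)$ grows exponentially?

\begin{thebibliography}{99}

\bibitem{ABD} N.~Alon, M.~Buci\'c, J.~Davies, \emph{Hadwiger--Nelson problem for typical norms}, arXiv:2609.36220.

\bibitem{Beh} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA 32 (1946), 331--332.

\bibitem{Bek} A.~Beker, \emph{Improved bounds for skew corner-free sets}, arXiv:2402.19169.

\bibitem{EM} Y.~M.~Eliashberg, N.~M.~Mishachev, \emph{Holonomic approximation and Gromov's $h$-principle}, arXiv:math/0101196. See also Chapter~3 of their book \emph{Introduction to the $h$-Principle}, Amer. Math. Soc., 2002.

\bibitem{E1} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer, E.~G.~Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.

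\bibitem{E2} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer, E.~G.~Straus, \emph{Euclidean Ramsey theorems II}, in: Infinite and Finite Sets (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975.

\bibitem{FGST} N.~Frankl, P.~Geh\'er, A.~Sagdeev, G.~T\'oth, \emph{Monochromatic infinite sets in Minkowski planes}, Discrete Comput. Geom., doi:10.1007/s00454-024-00702-5; arXiv:2308.08840.

\bibitem{FKS} N.~Frankl, A.~Kupavskii, A.~Sagdeev, \emph{Max-norm Ramsey theory}, arXiv:2111.08949.

\bibitem{FK} Z.~F\"uredi, J.-H.~Kang, \emph{Covering the $n$-space by convex bodies and its chromatic number}, Discrete Math. 308 (2008), 4495--4500.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild, J.~H.~Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, 1948, 187--204.

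\bibitem{Kup} A.~Kupavskii, \emph{On the chromatic number of $\R^n$ with an arbitrary norm}, Discrete Math. 311 (2011), 437--440.

\bibitem{NT} M.~Nasz\'odi, S.~Taschuk, \emph{On the transversal number and VC-dimension of families of positive homothets of a convex body}, arXiv:0907.5223.

\bibitem{PZ} C.~Pohoata, D.~Zakharov, \emph{On skew corner-free sets}, arXiv:2401.17507.

\end{thebibliography}

\end{document}
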